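\documentclass[aps,tightenlines,nofootinbib,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\vev}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\mb}{\overline m}
\newcommand{\as}{\alpha_s}
\newcommand{\BR}{{\rm BR}}
\begin{document}

\title{Residue and resummation of the subleading renormalon \\
in inclusive semileptonic B decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the direct Borel resummation of the inclusive charmless
semileptonic B decay rate to the second infrared renormalon, which is of
relative order $\Lambda^2/m_b^2$. This singularity is invisible in the
large $\beta_0$ approximation, and its existence has remained undecided.
We calculate its residue at the next order of the $1/N_f$ expansion and
find it proportional to a sum of two positive integrals. The renormalon
is therefore present in the decay rate, in the pole mass, and in the heavy
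quark kinetic energy. We obtain a resummed decay rate that has neither a
contour ambiguity nor a dependence on the resummation scheme through
order $\Lambda^2/m_b^2$.
\end{abstract}

\maketitle

The inclusive charmless semileptonic width of the B meson gives
theoretically clean access to $|V_{ub}|$, provided that the QCD series and
the $b$ quark mass are under control. The heavy quark expansion gives
\cite{hqe}
\begin{equation}
\Gamma_{\rm sl}=\frac{G_F^2|V_{ub}|^2}{192\pi^3}\,m_b^5f(\as)
\left[1-\frac{\mu_\pi^2}{2m_b^2}-c_G\frac{\mu_G^2}{m_b^2}
+O(\Lambda^3/m_b^3)\right],
\label{rate}
\end{equation}
where $m_b$ is the pole mass, $\mu_\pi^2$ and $\mu_G^2$ are the kinetic and
chromomagnetic matrix elements, and $c_G=3/2+O(\as)$. The coefficient of
$\mu_\pi^2$ is exact by Lorentz invariance \cite{rpi}. The series $f$ is now
known to three loops \cite{three,chen}, and the relation of $m_b$ to the
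$\overline{\rm MS}$ mass $\mb$ to four loops \cite{four}.

Both $m_b$ and $f$ have an infrared (IR) renormalon at $b=1/2$ in the Borel
plane, and the two cancel in the product \cite{bb,cancel}. Lee \cite{lee}
resummed them separately, using the calculated residue and a bilocal
expansion of the Borel transforms. His formula is unambiguous at order
$\Lambda/m_b$. It omits two effects of the same order as the power
corrections in Eq.~(\ref{rate}): the square of the first ambiguity, and the
next renormalon, at $b=1$.

The second of these is an old problem. A singularity at $b=1$ would be tied
to the kinetic operator, but in the large $\beta_0$ approximation it is
missing from both the pole mass and $\mu_\pi^2$ \cite{bb,invisible}. Neubert
\cite{neubert} explained this ``invisible renormalon'' with the virial
theorem. He also showed that the kinetic operator has a quadratic divergence
at two loops, which suggests that the singularity appears beyond that
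approximation. A divergence at a fixed order does not, however, determine a
residue. With a cutoff on the gluon energy there is one already at one loop,
although the corresponding bubble series has no pole at $b=1$. The known
low order coefficients have been read both against the singularity
\cite{alp} and in its favor \cite{sumino}. Methods have been developed that
subtract it from the decay rate without knowing its residue \cite{hst}, and
the review \cite{review} describes its existence as undecided. We know of
no calculation of the residue.

In this paper we calculate the residue at the first order of the $1/N_f$
expansion at which it can be nonzero. Let
\begin{equation}
S=\ln\left(m_b^5f/\mb^5\right),
\end{equation}
which has no singularity at $b=1/2$. We show that its Borel transform
behaves near $b=1$ as
\begin{equation}
\tilde S(b)\simeq\frac{C_S\,\xi^2}{(1-b)^{1+2\nu}},\qquad
C_S=-\frac{C_FC_A\,e^{5/3}}{8\pi\beta_0}\,(\rho_0+\rho_1)
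\left[1+O(1/N_f)\right],
\label{main}
\end{equation}
where $\xi=\mu/\mb$ and $\nu=\beta_1/2\beta_0^2$. The constants
$\rho_0\approx0.72$ and $\rho_1\approx0.30$ are the integrals (\ref{rho0})
and (\ref{rho1}) below, and we prove analytically that both are positive.
We then carry the resummation of the rate through order $\Lambda^2/m_b^2$.

Our conventions follow Ref.~\cite{lee}. The $\overline{\rm MS}$ coupling
obeys $d\as/d\ln\mu^2=-\beta_0\as^2-\beta_1\as^3-\cdots$. A series
$X=\sum_nx_n\as^{n+1}$ has the Borel transform
$\tilde X(b)=\sum_nx_n(b/\beta_0)^n/n!$ and the two Borel sums
\begin{equation}
X_\pm=\frac1{\beta_0}\int_{0\pm i\epsilon}^{\infty\pm i\epsilon}db\,
e^{-b/\beta_0\as}\tilde X(b)\equiv X_\BR\pm i\Gamma_X .
\end{equation}
The $1/N_f$ expansion is taken at fixed $\beta_0\as$, with $N_f$ continued
as usual so that $\beta_0>0$. We rely on the standard correspondence between
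renormalons and operators \cite{cancel,eft}: the IR renormalons of a gauge
invariant quantity are those that cancel against gauge invariant operators
in its short distance expansion.

We first relate the singularity to a correlator on a Wilson line. Take an
infinite straight line in the fundamental representation, along the
Euclidean time direction $v$. Let $\vev{\cdots}$ denote the normalized
expectation value of path ordered insertions on it. We absorb the coupling
in the gauge field, so that $D_\mu=\partial_\mu-iA_\mu$, and put
$E_j=F_{j0}$. Define
\begin{equation}
G(\tau)=-\vev{E_j(\tau)E_j(0)},\qquad
G_B(\tau)=\tfrac12\vev{F_{jk}(\tau)F_{jk}(0)} .
\end{equation}
The gauge field and the light quarks supply no gauge invariant, rotationally
invariant insertion of dimension one or two. Correlators of this kind at
fixed separations therefore have no IR renormalon below $b=3/2$.

Since $E_j$ is proportional to the time derivative of the heavy quark
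momentum, inserting intermediate states gives the sum rule
$\mu_\pi^2=\int_0^\infty d\tau\,\tau G_H(\tau)$, where $G_H$ is the
correlator $G$ evaluated in the meson \cite{sumrule}. In Eq.~(\ref{rate})
the quadratic divergence at $\tau=0$ is dropped order by order, as in
dimensional regularization. For any short distance $\tau_0$ this means
\begin{equation}
\mu_\pi^2=\int_{\tau_0}^\infty\! d\tau\,\tau G_H
+\int_0^{\tau_0}\! d\tau\,\tau(G_H-G)-K,\qquad
K\equiv\int_{\tau_0}^\infty\! d\tau\,\tau G(\tau).
\label{defK}
\end{equation}
The first term is unambiguous, and the ambiguity of the second is
$O(\Lambda^3\tau_0)$. At order $\Lambda^2$ the imaginary part of $\mu_\pi^2$
is thus $-\Gamma_K$. It is independent of $\tau_0$, because
$dK/d\tau_0=-\tau_0G$ is regular at $b=1$, and so it is a constant times
$\Lambda^2$. Spin symmetry forbids such an ambiguity in $\mu_G^2$. The rate
(\ref{rate}) and the spin averaged meson mass
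$m_b+\bar\Lambda+\mu_\pi^2/2m_b$ must be real, which gives to this order
\begin{equation}
\Gamma_S=-\frac{\Gamma_K}{2m_\BR^2},\qquad
\Gamma_m={\rm const}\times\Lambda+\frac{\Gamma_K}{2m_\BR}.
\label{amb}
\end{equation}

The form of the singularity now follows by the argument of
Ref.~\cite{beneke}. Write
$\Lambda\propto\mu\,\as^{-\nu}e^{-1/2\beta_0\as}(1+r_1\as+\cdots)$, where the
$r_k$ are fixed by the $\beta$ function, and $m_b=\mb(1+p_0\as+\cdots)$.
Define $w_k$ by
\begin{equation}
\left(\frac{1+r_1\as+r_2\as^2+\cdots}{1+p_0\as+p_1\as^2+\cdots}\right)^2
=1+\sum_{k\ge1}w_k\as^k .
\end{equation}
With $a=\beta_0\as$, the Borel integral of $(1-b)^{-1-\gamma}$ has the
imaginary part $\pi a^{-\gamma}e^{-1/a}/[\beta_0\Gamma(1+\gamma)]$. Hence
Eq.~(\ref{amb}) requires the singular part
\begin{equation}
\tilde S_{\rm sing}(b)=\frac{C_S\,\xi^2}{(1-b)^{1+2\nu}}
\left[1+\sum_{k\ge1}
\frac{w_k\,(1-b)^k}{\beta_0^k\,2\nu(2\nu-1)\cdots(2\nu-k+1)}\right].
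\label{sing}
\end{equation}
Only $C_S$ is unknown. At large $N_f$ the exponent $\nu$ is $O(1/N_f)$, and
the first nonvanishing term of $C_S$ can be read from a simple pole,
\begin{equation}
\tilde K(b)\simeq-\frac{2C_S\,\mu^2}{1-b}.
\label{Kpole}
\end{equation}

We now calculate this pole. A direct evaluation of $G$ at order $1/N_f^2$
would require the gluon self energy at that order and many other diagrams.
They can be avoided with the Bianchi identity, which is known from the field
correlator method to relate two and three point functions \cite{fcm}.
We use bare operators and a regulator that preserves gauge and Euclidean
invariance. For a line in any direction $v$,
\begin{align}
\vev{F_{\mu\nu}(\tau v)F_{\rho\sigma}(0)}
={}&\frac{G_B}{3}(\delta_{\mu\rho}\delta_{\nu\sigma}
-\delta_{\mu\sigma}\delta_{\nu\rho})\nonumber\\
&-\frac{G+G_B}{3}(\delta_{\mu\rho}v_\nu v_\sigma
-\delta_{\mu\sigma}v_\nu v_\rho-\delta_{\nu\rho}v_\mu v_\sigma
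+\delta_{\nu\sigma}v_\mu v_\rho).
\end{align}
Take $(\mu\nu\rho\sigma)=(k0jk)$ and differentiate with respect to $v_j$ at
$v_j=0$, summing over $j$ and $k$. The right side gives $2(G+G_B)$. On the
left, tilting the line inserts $i\int dt\,tE_j(t)$, and moving the first
operator gives $\tau\vev{D_jE_k(\tau)F_{jk}(0)}$. The latter equals
$-\tau G_B'$, since $D_jE_k-D_kE_j=-D_0F_{jk}$. We obtain the exact relation
\begin{equation}
\tau G=-\frac12\frac{d}{d\tau}(\tau^2G_B)
+\frac i2\,\tau\int_{-\infty}^\infty dt\,t\,
\vev{E_j(t)E_k(\tau)F_{jk}(0)} .
\label{bianchi}
\end{equation}
The last term starts at order $1/N_f^2$. At order $1/N_f$ we therefore have
$K=\tau_0^2G_B(\tau_0)/2$, which is regular at $b=1$. This reproduces the
known invisibility of the renormalon.

At order $1/N_f^2$ the three point function is given by tree diagrams built
from bubble chains and the one loop three gluon vertex. Longitudinal parts
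of the propagators drop out, and a chain is $\delta_{\mu\nu}D(k)$ with
\begin{equation}
D(k)=\frac{4\pi}{\beta_0k^2L},\qquad L=\ln\frac{k^2}{\Lambda_V^2},\qquad
\frac1L=\int_0^\infty du\left(\frac{\Lambda_V^2}{k^2}\right)^u,
\label{chain}
\end{equation}
where $\Lambda_V^2=\mu^2e^{5/3-1/\beta_0\as}$. The Borel variable $b$ of a
diagram is the sum of its exponents $u$. In position space the chain is
$\Delta(\tau)=\int du\,\Lambda_V^{2u}\Delta_u(\tau)$, with
\begin{equation}
\Delta_u(\tau)=\frac{\Gamma(1-u)}{4^u\pi\beta_0\Gamma(1+u)}\,|\tau|^{2u-2}.
\label{Du}
\end{equation}

The linear part of $F_{jk}(0)$ contains only spatial derivatives, so its
contraction with any gauge field on the line vanishes. Just two diagrams
remain. In one, the three field strengths are joined by a three gluon
vertex, whose $d^{abc}$ part vanishes by Furry's theorem. In the other, the
commutator in $F_{jk}$ is contracted with the two electric fields. Thus
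\begin{equation}
\langle E_j^a(t)E_k^b(\tau)F_{jk}^c(0)\rangle=f^{abc}\Phi(t,\tau),\qquad
\Phi=\Phi_3(t,\tau)+6\Delta'(t)\Delta'(\tau),
\label{Phi}
\end{equation}
where $\Phi_3$ is the three gluon diagram. The function $\Phi$ is symmetric
in its arguments. The ordered color trace turns $f^{abc}$ into
$\pm\frac i2C_FC_A$, with the minus sign for $0<t<\tau$. When
Eq.~(\ref{bianchi}) is integrated over $\tau>\tau_0$, the region $t>\tau_0$
cancels by antisymmetry, and we are left with
\begin{equation}
K=\frac{\tau_0^2}{2}G_B(\tau_0)+\frac{C_FC_A}{4}
\int_{\tau_0}^\infty d\tau\,\tau\int_{-\infty}^{\tau_0}dt\,|t|\,\Phi(t,\tau).
\label{Kphi}
\end{equation}

An IR singularity below $b=3/2$ can come only from the infinite ends of this
integral. Suppose that only one of $\tau$ and $-t$ is large. The two nearby
operators then fuse into $E_j$, with a coefficient of order $1/N_f$, and into
operators of higher dimension. The first term leaves the leading order
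integral of $\tau G$, which we have just seen to be regular. The others
contribute only at $b\ge3/2$. The pole must therefore come from the region
where $\tau$ and $-t$ are large together. At fixed exponents the integrand is
homogeneous, and the integral over the common scale gives $1/(1-b)$. The
residue is the coefficient of the logarithmic divergence at $b=1$ of
\begin{equation}
J=\frac{C_FC_A}{4}\int_0^\infty d\tau\int_{-\infty}^0dt\,\tau|t|\,\Phi(t,\tau),
\end{equation}
that is, the coefficient of $\int d\ln\tau^2$, or of $\int d\ln k^2$ in
momentum space.

Consider first the contribution $J_3$ of the three gluon diagram,
\begin{equation}
\Phi_3=\int\frac{d^4k_1d^4k_2}{(2\pi)^8}\,
e^{i\tau k_1\cdot v+itk_2\cdot v}\,D(k_1)D(k_2)D(k_3)
\sum_{\epsilon_i}\phi^1_{\mu\alpha}v_\alpha\,\phi^2_{\nu\beta}v_\beta\,
\phi^3_{\mu\nu}\,V .
\end{equation}
Here $k_1+k_2+k_3=0$, the $\epsilon_i$ are transverse unit polarizations, and
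$\phi^i_{\mu\nu}=k_{i\mu}\epsilon_{i\nu}-k_{i\nu}\epsilon_{i\mu}$. At tree
level $g^2V=(\epsilon_1\cdot\epsilon_2)(k_2-k_1)\cdot\epsilon_3+\text{cyclic}$.
The quark triangle is of the same order in $1/N_f$ and must be included.

The momenta form a triangle of area ${\cal A}$. We denote its sides also by
$k_i$ and the opposite angles by $\theta_i$, and put $s_i=\sin\theta_i$,
$c_i=\cos\theta_i$. Let $n_i$ be the unit vector $\hat k_i$ turned by a right
angle in the plane of the triangle, in the sense for which $n_1\cdot k_2>0$.
Let $e$ be either of the two unit vectors of an orthonormal basis normal to
the plane. By rotation and reflection symmetry, $V$ is nonzero only for the
polarizations $(n_1,n_2,n_3)$ and for those with $\epsilon_i=n_i$ and the
other two equal to the same $e$. For the latter we write
\begin{equation}
V=-\frac{4{\cal A}}{k_i}\,\frac{\beta_0}{4\pi}P_i ,
\label{defP}
\end{equation}
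so that $P_i=1/\beta_0\as$ at tree level. The three $P_i$ are one function
with permuted arguments.

The integrals over $\tau$ and $t$ turn $v_\alpha v_\beta$ and the exponential
into
\begin{equation}
\frac{\partial^2}{\partial k_{1\alpha}\partial k_{2\beta}}\,
\frac1{(k_1\cdot v+i0)(k_2\cdot v-i0)} .
\end{equation}
Since $J_3$ does not depend on $v$, we may average over its direction. For a
function of degree $-2$ in four dimensions, this is twice the average with
a unit Gaussian weight. The fraction then becomes
\begin{equation}
2\int_0^\infty d\tau\,d\sigma\,e^{-(\tau k_1-\sigma k_2)^2/2}
=\frac{2h}{k_1k_2},\qquad h=\frac{\theta_3}{s_3}.
\end{equation}
With primes denoting $d/d\theta_3$, the mixed derivative of $h/k_1k_2$ is
\begin{equation}
T_{\alpha\beta}=\frac1{k_1^2k_2^2}\Big[h\,\hat k_1\hat k_2
+h'(\hat k_1n_2-n_1\hat k_2)-h''n_1n_2
+\frac{h'}{s_3}\sum_ee\,e\Big]_{\alpha\beta}.
\end{equation}
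There is also a contact term at parallel momenta. It does not contribute,
because the vertex with three transverse polarizations vanishes there.

For $\epsilon_i=n_i$, the tensor $\phi^i$ is $k_i$ times the unit
antisymmetric tensor of the plane. The contractions
$W=\phi^1_{\mu\alpha}\phi^2_{\nu\beta}\phi^3_{\mu\nu}T_{\alpha\beta}$, summed
over $e$ and in units of $k_3/k_1k_2$, are then
\begin{align}
W_{nnn}&=-(hs_3)''=0, & W_{een}&=2h',\nonumber\\
W_{nee}&=-2(hs_2+h'c_2), & W_{ene}&=-2(hs_1+h'c_1).
\end{align}
Multiplying by Eq.~(\ref{defP}) and using the law of sines, we find
\begin{equation}
J_3=\frac{C_FC_A}{4\pi^3\beta_0^2}\int
\frac{d^4k_1d^4k_2}{8\pi^3k_1^2k_2^2k_3^2}\,
\frac{A_1P_1+A_2P_2+A_3P_3}{L_1L_2L_3},
\end{equation}
where
\begin{equation}
A_1=\frac{4(\theta_3c_1+s_3c_2)}{s_1},\qquad
A_2=\frac{4(\theta_3c_2+s_3c_1)}{s_2},\qquad
A_3=\frac{4(\theta_3c_3-s_3)}{s_3}.
\end{equation}
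The measure equals $2{\cal A}\prod_idk_i/k_i$ and is symmetric in the three
momenta. We may thus relabel $1\leftrightarrow3$ in the first term and
$2\leftrightarrow3$ in the second. The coefficient of $P_3$ becomes
\begin{equation}
\frac4{s_3}\big[(\theta_1+\theta_2+\theta_3)c_3+s_1c_2+s_2c_1-s_3\big]
=4\pi\cot\theta_3 .
\end{equation}
Since $4{\cal A}\cot\theta_3=k_1^2+k_2^2-k_3^2$, the diagram reduces to
\begin{equation}
J_3=\frac{C_FC_A}{4\pi\beta_0^2}\cdot\frac2\pi\int
\frac{dk_1dk_2dk_3}{k_1k_2k_3}\,(k_1^2+k_2^2-k_3^2)\,\frac{P_3}{L_1L_2L_3},
\label{J3}
\end{equation}
where the $k_i$ obey the triangle inequalities.

We need only the one form factor $P_3$. The full quark triangle is known
\cite{dos}, but it is simplest to derive this component directly. Let $p_i$
be the momentum of the quark line opposite to vertex $i$, and $x_i$ its
Feynman parameter. Put $x=x_3$ and
$M^2=x_2x_3k_1^2+x_1x_3k_2^2+x_1x_2k_3^2$. The Dirac trace is proportional to
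\begin{equation}
(n_3\cdot p_1)\left[4(e\cdot p_3)^2-p_3\cdot(p_1+p_2)\right]
+(n_3\cdot p_3)(p_1\cdot p_2).
\end{equation}
After the shift $p_i=\ell+q_i$, the denominator is $(\ell^2+M^2)^3$ and the
$q_i$ lie in the plane. Their components along $n_3$ are in the ratio
$x:x:(x-1)$, and $q_i\cdot q_j=-M^2+x_l(k_i^2+k_j^2-k_l^2)/2$ for distinct
$i,j,l$. Symmetric integration in $d=4-2\varepsilon$ dimensions reduces the
trace to a multiple of
\begin{equation}
(1+x)(1-2/d)\,\ell^2-xM^2-x_1x_2k_3^2 .
\end{equation}
The loop integral is then proportional to
$(1+x)(\ln M^2+1-1/\varepsilon)+x+x_1x_2k_3^2/M^2$. By gauge invariance its
pole must equal that of the quark bubble, $\ln k^2-5/3-1/\varepsilon$. This
fixes the normalization, and adding the tree vertex gives
\begin{equation}
P_3=\frac{35}{12}+\frac32\int dx_1dx_2
\left[(1+x)\ln\frac{M^2}{\Lambda_V^2}+\frac{x_1x_2k_3^2}{M^2}\right].
\end{equation}
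Now put $x_1=(1-x)y$ and $x_2=(1-x)(1-y)$, and separate the value at
$k_3^2=0$. In the remainder, integrate the logarithm by parts in $x$, using
$1-x^2=(x-x^3/3)'$. The result is
\begin{align}
P_3&=\frac{k_1^2L_1-k_2^2L_2}{k_1^2-k_2^2}+k_3^2\,\psi,\label{split}\\
\psi&=\int_0^1dx\int_0^1dy\,
\frac{(3-3x+x^2)\,y(1-y)}{x[(1-y)k_1^2+yk_2^2]+(1-x)y(1-y)k_3^2}.
\label{psi}
\end{align}
At $k_3=0$ and $k_1=k_2=k$ this gives $d(k^2L)/dk^2$, as the Ward identity
requires.

We evaluate the two terms of Eq.~(\ref{split}) in turn, quoting residues in
units of $C_FC_A/4\pi\beta_0^2$. The first term cancels one of the chains
1 and 2. Let $u$ be the exponent of the other, and $u_3=1-u$ that of chain 3.
Setting $k_3=1$, the coefficient of $\int d\ln k^2$ is
\begin{equation}
I(u)=\frac1\pi\int\frac{dk_1dk_2}{k_1k_2}\,(k_1^2+k_2^2-1)\,
\frac{k_1^2k_2^{-2u}-k_2^2k_1^{-2u}}{k_1^2-k_2^2}.
\end{equation}
For $1/2<u<1$ this converges absolutely, as does each term before the
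relabeling, and elsewhere the residue is its analytic continuation. The two
terms in the last numerator contribute equally when taken as principal
values. Integrating the first over $k_1$, with $z=2k_2$ and
$\lambda(z)=\ln|(1+z)/(1-z)|$, gives
\begin{equation}
I(u)=\frac{2\cdot4^u}{\pi}\int_0^\infty\frac{dz}{z^{1+2u}}
\left[\frac{z^2}{4}\lambda-\frac12(\lambda-2z)\right]
=-\frac{4^{u-1}(2-u)}{u(1-u)}\tan\pi u .
\label{Iu}
\end{equation}
Here we used $\int_0^\infty dz\,z^{s-1}\lambda=(\pi/s)\tan(\pi s/2)$ for
$|s|<1$, and the same formula with $\lambda-2z$ in place of $\lambda$ for
$-3<s<-1$.

The function $I$ is finite at $u=0$ and $u=1$, but it has the pole
$6/[\pi(1-2u_3)]$. This is where the commutator term of Eq.~(\ref{Phi})
enters. Its contribution to Eq.~(\ref{Kphi}) is a product of two one loop
integrals, whose only IR poles in the range of interest are at $u_1=1/2$ and
$u_2=1/2$. Equation (\ref{Du}) gives $\Delta_{1/2}=1/(\pi\beta_0|\tau|)$, so
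near these poles the product is
\begin{equation}
-\frac{6}{\pi(1-2u_1)(1-2u_2)}
=-\frac{3}{\pi(1-b)}\left[\frac1{1-2u_1}+\frac1{1-2u_2}\right].
\label{comm}
\end{equation}
Let $b\to1$ from above the real axis, so that every exponent has a small
positive imaginary part. On the line $u_1+u_2=1$ the two principal values in
Eq.~(\ref{comm}) cancel each other. The two delta functions add, and they
cancel the delta function from the pole of $I$. This had to happen, since
$\tilde K$ has no singularity at $b=1/2$ and is real up to $b=1$. It checks
the sign and the normalization of Eq.~(\ref{J3}) against an independent
calculation in position space.

What remains is the principal value of the integral of $I$. Putting
$u=1/2\pm t$ we have
\begin{equation}
\rho_0={\rm P}\!\!\int_0^1du\,I(u)
=\frac12\int_0^{1/2}dt\,\cot(\pi t)\,
\frac{3\sinh(t\ln4)-2t\cosh(t\ln4)}{1/4-t^2}.
\label{rho0}
\end{equation}
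Since $\tanh$ is concave and $\tanh(\ln2)=3/5$, we have
$3\tanh(t\ln4)\ge18t/5>2t$ for $0<t\le1/2$. Therefore $\rho_0>0$.

The second term of Eq.~(\ref{split}) leaves all three chains. Integration
over their exponents at $b=1$ produces the weight
\begin{equation}
\Omega=\int_{u_i>0}du_1du_2du_3\,\delta(1-u_1-u_2-u_3)\,
k_1^{-2u_1}k_2^{-2u_2}k_3^{-2u_3}.
\end{equation}
Set $k_2=1$, $k_1=z$ and $k_3^2=1+z^2-2zc$. Using the symmetry
$k_1\leftrightarrow k_2$ in Eq.~(\ref{J3}), we get
\begin{equation}
\rho_1=\frac4\pi\int_0^1dz\,Y(z),\qquad
Y(z)=z\int_{-1}^1dc\,c\,\psi\,\Omega .
\label{rho1}
\end{equation}
The integral converges absolutely, because
$\Omega=O(1/k_i^2\ln^2k_i)$ as any $k_i\to0$ and $\psi$ grows at most
logarithmically. Both $\psi$ and $\Omega$ are positive and strictly
decreasing in $k_3^2$. At fixed $z$ their product is thus larger at $c$ than
at $-c$ for every $c>0$. Hence $Y>0$ and $\rho_1>0$.

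Collecting the two terms and restoring $\Lambda_V^2$, we arrive at
\begin{equation}
\tilde K(b)\simeq\frac{C_FC_A\,e^{5/3}}{4\pi\beta_0}\,
\frac{(\rho_0+\rho_1)\,\mu^2}{1-b},\qquad \rho_0+\rho_1>0 .
\end{equation}
Together with Eq.~(\ref{Kpole}) this establishes Eq.~(\ref{main}). In
perturbation theory it means that the terms of $S$ proportional to
$C_FC_AN_f^{n-1}\as^{n+1}$ contain the component
$C_S\,\xi^2\,n!\,\beta_0^n\as^{n+1}$ at large $n$.

No numerical input was needed for this conclusion. To see the size of the
constants, a quadrature by hand is enough. The integrand of the $t$ integral
in Eq.~(\ref{rho0}) is $2.749$, $2\sqrt2$ and $\pi$ at $t=0$, $1/4$ and
$1/2$, and Simpson's rule gives $\rho_0\approx0.72$. At
$z=0.1,0.3,0.5,0.7,0.9$ we estimate $Y\approx0.05,0.14,0.22,0.31,0.44$, and
the midpoint rule gives $\rho_1\approx0.30$.

We now return to the decay rate. The first IR singularity of $\tilde S$ is at
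$b=1$, so the bilocal expansion of Ref.~\cite{lee} can be applied to it with
the second expansion point moved there:
\begin{equation}
\tilde S_{N,M}(b)=\sum_{n=0}^N\frac{g_n}{n!}\left(\frac b{\beta_0}\right)^n
+\tilde S_{\rm sing}(b)\Big|_{k\le M}.
\end{equation}
The $g_n$ are fixed by matching to the perturbative series, which is
presently possible up to $N=2$. By Eq.~(\ref{amb}) the imaginary parts of
$S_\pm$ and of the kinetic term cancel, and Eq.~(\ref{rate}) becomes
\begin{equation}
\Gamma_{\rm sl}=\frac{G_F^2|V_{ub}|^2}{192\pi^3}\,\mb^5e^{S_\BR}
\left[1-\frac{\mu^2_{\pi,\BR}}{2m_\BR^2}-c_G\frac{\mu_G^2}{m_\BR^2}
+O(\Lambda^3/m_b^3)\right].
\label{final}
\end{equation}
Here $\mu^2_{\pi,\BR}$ is the real part of Eq.~(\ref{defK}). Each term is now
well defined through order $\Lambda^2/m_b^2$.

The prefactor in Eq.~(\ref{final}) differs at this order from that of
Ref.~\cite{lee}. There one writes $f=(1+H/q)^q$, with $q$ a scheme parameter,
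and uses $f_\BR=(1+H_\BR/q)^q$. Borel sums on a fixed contour respect
products, so $\mb^5e^{S_\BR}=|m_+|^5\,|1+H_+/q|^q$. The phase of $m_+$ is
$\Gamma_m/m_\BR$, and by the cancellation of the first renormalon that of
$1+H_+/q$ is $-5\Gamma_m/(q\,m_\BR)$, both up to $O(\Lambda^2/m_b^2)$.
Expanding the moduli gives
\begin{equation}
\mb^5e^{S_\BR}=m_\BR^5f_\BR\left[1+\frac52\left(1+\frac5q\right)
\frac{\Gamma_m^2}{m_\BR^2}+O(\Lambda^3/m_b^3)\right].
\label{qdep}
\end{equation}
The left side does not depend on $q$. The product $m_\BR^5f_\BR$ therefore
depends on $q$ even when the Borel sums are exact, and the bracket removes
this dependence.

To estimate the two effects we take the inputs of Ref.~\cite{lee}: $N_f=4$,
$\as(\mb)=0.22$, $m_\BR=1.16\,\mb$, and the residue $C_m=0.557$ of the first
renormalon. Then
\begin{equation}
\frac{\Gamma_m}{\mb}\simeq
\frac{\pi C_m\,\as^{-\nu}e^{-1/2\beta_0\as}}{\Gamma(1+\nu)(2\beta_0)^{1+\nu}}
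=0.076,
\end{equation}
and the correction in Eq.~(\ref{qdep}) is $1\%$ at $q=\infty$ and $6\%$ at
$q=1$. Inserting the full $\beta_0=25/12\pi$ in Eq.~(\ref{main}) gives
$C_S\approx-1.3$. Keeping only the simple pole, at $\xi=1$ and $a=0.146$, we
find $\Gamma_S\approx-0.006$. The terms of this renormalon beyond three loops
sum to
\begin{equation}
\delta S_\BR=\frac{C_S}{\beta_0}
\left[e^{-1/a}{\rm Ei}(1/a)-a-a^2-2a^3\right]\approx-0.012 .
\end{equation}
These effects are comparable to the $1.5\%$ error quoted in Ref.~\cite{lee},
and to the individual errors of up to $2\%$ in the three loop prediction of
Ref.~\cite{chen}.

The numbers that involve $C_S$ are only estimates. For the first renormalon,
the large $N_f$ residue exceeds the one at $N_f=4$ by almost a factor of two
\cite{review}, and the corrections to Eq.~(\ref{main}) may be as large or
larger. Our calculation shows that $C_S$ does not vanish identically, but it
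cannot exclude an accidental zero at a particular $N_f$. For this reason we
do not claim a smaller numerical error on the physical decay rate.

Our findings are the following.
\begin{itemize}
\item The renormalon at $b=1$ exists. It first appears at order $1/N_f^2$,
with the color factor $C_FC_A$, and it is shared by the decay rate, the pole
mass and $\mu_\pi^2$ according to Eq.~(\ref{amb}).
\item Its residue at that order is given by Eqs.~(\ref{main}), (\ref{rho0})
and (\ref{rho1}). The Bianchi identity reduces the calculation to one form
factor of the three gluon vertex, and the sign follows analytically.
\item The direct resummation of the decay rate extends by one power of
$\Lambda/m_b$. The ambiguity left in Eq.~(\ref{final}) is
$O(\Lambda^3/m_b^3)$.
\item Resumming the pole mass and $f$ separately leaves a scheme dependence
of order $\Lambda^2/m_b^2$. It is fixed by the first renormalon alone and is
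removed by Eq.~(\ref{qdep}).
\end{itemize}

\end{document}
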